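\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsdot}{\dot{\eps}}
\newcommand{\epsddot}{\ddot{\eps}}
\newcommand{\udot}{\dot{u}}
\newcommand{\dn}{\partial_n}
\newcommand{\bfn}{{\boldsymbol{n}}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calHbar}{\overline{\mathcal{H}}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\nablad}{\nabla_\partial}
\newcommand{\Deltad}{\Delta_\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\divd}{\Div_\partial}

\begin{document}
\title{The plasmonic eigenvalue problem by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P05, 31B20, 47A55}
\keywords{Plasmonic eigenvalues, Dirichlet-Neumann operators, reflection, perturbation theory}

\begin{abstract}
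Grieser proved that the plasmons of a smooth bounded domain form a complete orthogonal system and that their eigenvalues converge to one. We give a short proof which uses neither pseudodifferential operators nor layer potentials. Reflection in the boundary and two applications of the standard estimate for the Dirichlet problem show that the sum of the interior and exterior Dirichlet-Neumann operators loses no derivatives. Discreteness, completeness and regularity all follow from this. We also give a short proof of Grieser's second order perturbation theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Problem and results}
Throughout, $\Omega\subset\R^n$, $n\geq3$, is a bounded connected open set whose boundary $\Gamma$ is smooth and whose exterior is connected. We write $\Omega_-=\Omega$ and $\Omega_+=\R^n\setminus\overline\Omega$. The unit normal $\bfn$ points into $\Omega_+$, and $\dn=\bfn\cdot\nabla$. Let $\calH$ be the space of pairs $u=(u_-,u_+)$ of real functions $u_\pm\in C^\infty(\overline{\Omega_\pm})$ with
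\begin{equation}\label{eq:H}
\Delta u_\pm=0 \text{ in }\Omega_\pm,\qquad u_-=u_+\text{ on }\Gamma,\qquad u_+(x)=O(|x|^{2-n})\text{ as }|x|\to\infty.
\end{equation}
A nonzero $u\in\calH$ is a \emph{plasmon}, with \emph{plasmonic eigenvalue} $\eps\in\R\cup\{\infty\}$, if
\begin{equation}\label{eq:plasmon}
\eps\,\dn u_-+\dn u_+=0\quad\text{on }\Gamma.
\end{equation}
For $\eps=\infty$ this means $\dn u_-=0$. The purpose of this note is to simplify the proofs of the spectral theorem and of the perturbation theorem for this problem. Theorems \ref{thm:main}, \ref{thm:reg} and \ref{thm:pert} below correspond to Theorems 1, 2 and 4 of Grieser's paper \cite{G}.

Put
$$(u,v)_\pm=\int_{\Omega_\pm}\nabla u\cdot\nabla v,\qquad \|u\|_\pm^2=(u,u)_\pm ,$$
and let $\calHbar$ be the completion of $\calH$ in the norm $\|\cdot\|_+$. Its elements are pairs of harmonic functions of finite energy, for which \eqref{eq:plasmon} makes sense in $H^{-1/2}(\Gamma)$; see Section \ref{subsec:DN}. Let $E_\eps$ be the space of solutions of \eqref{eq:plasmon} in $\calHbar$.

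\begin{theorem}[Existence, completeness, asymptotics]\label{thm:main}
The finite plasmonic eigenvalues are positive. Repeated according to multiplicity, they form an infinite sequence $\eps_j$ with $\eps_j\to1$. The space $E_\eps$ has finite dimension if $\eps\neq1$, and
$$\calHbar=\bigoplus_{\eps\in\R\cup\{\infty\}}E_\eps ,$$
orthogonally with respect to $(\cdot,\cdot)_+$. The space $E_\infty$ has dimension one and consists of the $u\in\calH$ for which $u_-$ is constant.
\end{theorem}

\begin{theorem}[Regularity]\label{thm:reg}
If $\eps\neq1$ then $E_\eps\subset\calH$. In particular, for $\eps\ne1$ every solution of \eqref{eq:H}, \eqref{eq:plasmon} which is of class $H^s$, $s>3/2$, on both sides of $\Gamma$ is smooth up to $\Gamma$.
\end{theorem}

In \cite{G} the decomposition is written with $\calH$ on the left, but it is proved in the sense stated here: the sum is a Hilbert sum in the completion, and the elements of $E_1$ are not shown to be smooth.

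The idea of our proof is to reflect $u_+$ into $\Omega$. The reflected function is not harmonic. However, the second order coefficients of the error vanish on $\Gamma$, and a harmonic function gains one derivative when it is multiplied by a function vanishing on $\Gamma$. So the reflected function differs from $u_-$ by a smoother function. This is the content of Lemma \ref{lem:key}, from which both theorems follow in a few lines.

\medskip
Now let $a\in C^\infty(\Gamma)$, and for small $h$ let $\Omega(h)$ be the domain bounded by
$$\Gamma(h)=\{x+ha(x)\bfn(x):x\in\Gamma\}.$$
Choose $V\in C_c^\infty(\R^n,\R^n)$ with $V=a\bfn$ on $\Gamma$, so that $T_h(x)=x+hV(x)$ maps $\Omega$ onto $\Omega(h)$. As in \cite{G}, a family $u(h)$ of plasmons of $\Omega(h)$ is called \emph{analytic} if $u_\pm(h)\circ T_h$ is real analytic in $h$ with values in $H^k(\Omega_\pm\cap\{|x|<R\})$, for all $k$ and $R$. A dot denotes the $h$-derivative at $h=0$. In $\udot$ it is taken at a fixed point of $\R^n$.

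We write $\nablad$, $\divd$, $\Deltad$ for the gradient, divergence and Laplacian of $\Gamma$. Let $W=-d\bfn$ be the Weingarten map, $H=\frac12\tr W$ and $W_0=W-HI$. For $n=3$, the case stated in \cite{G}, $H$ is the mean curvature and $W_0$ is the trace free part of $W$.

\begin{theorem}[Perturbation]\label{thm:pert}
Let $\eps\neq1$ be a finite plasmonic eigenvalue and $E=E_\eps$. On some interval $|h|<h_0$ there are analytic families of plasmonic eigenvalues $\eps^{(i)}(h)$ and corresponding plasmons $u^{(i)}(h)$ of $\Omega(h)$, $i=1,\dots,\dim E$, such that the $u^{(i)}(0)$ form a basis of $E$.

Let $\eps(h),u(h)$ be any analytic branch with $\eps(0)=\eps$ and $\int_{\Omega(h)}|\nabla u(h)|^2=1$. Put $u=u(0)$, $\tau=\nablad u_-$ and $p=\dn u_-$. Then $\udot_\pm$ are harmonic, and on $\Gamma$
\begin{equation}\label{eq:udot}
\begin{aligned}
\udot_--\udot_+&=-(\eps+1)ap,\\
\eps\,\dn\udot_-+\dn\udot_+&=-\epsdot p+(\eps+1)\divd(a\tau).
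\end{aligned}
\end{equation}
The first two derivatives of the eigenvalue are given by
\begin{equation}\label{eq:first}
\epsdot=q_1(u):=(\eps+1)\int_\Gamma a\left[\eps(\dn u_-)^2-|\nablad u_-|^2\right]dS
\end{equation}
and
\begin{equation}\label{eq:second}
\begin{aligned}
\tfrac12\epsddot=\int_\Gamma\Big[&-\tau\cdot\big(\epsdot a+(\eps+1)a^2W_0\big)\tau+(\eps^2-1)\,a\,\tau\cdot\nablad(ap)\\
&-(\eps+1)\,a\,\tau\cdot\nablad\udot_--\epsdot\,u_-\dn\udot_-\\
&+\eps a\big(\epsdot+(\eps+1)aH\big)p^2+\eps(\eps+1)\,ap\,\dn\udot_-\Big]\,dS .
\end{aligned}
\end{equation}
Any harmonic solution of \eqref{eq:udot} which decays as in \eqref{eq:H} may be used for $\udot$ in this formula. Finally, $u$ is a critical point of $z\mapsto q_1(z)/\|z\|_-^2$ on $E\setminus\{0\}$, with critical value $\epsdot$.
\end{theorem}

Here the simplification comes from the observation that the bracket in \eqref{eq:first} equals $-\nabla u_+\cdot\nabla u_-$. In this form the first order formula is easy to differentiate once more. The system for $\ddot u$, the derivatives of the moving normal and the third derivatives of $u$, which take up most of the calculation in \cite{G}, do not occur.

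\subsection*{Background and previous work}
For $n=3$ the problem describes the quasistatic resonances of a metallic particle with relative permittivity $-\eps$. The asymptotics $\eps_j\to1$ appears in \cite{GR}, and formula \eqref{eq:first} in \cite{GU}. The proof of Theorems \ref{thm:main} and \ref{thm:reg} in \cite{G} rests on the theorem that the Dirichlet-Neumann operators are pseudodifferential with principal symbols $\pm|\xi|$, and on the symbol calculus. The statement of Lemma \ref{lem:key} is a known consequence of that theory; our contribution is its direct proof. From \cite{G} we keep the operator $A$ of Section \ref{subsec:proofs}, the transport to a fixed domain in the proof of analyticity, and the derivation of \eqref{eq:first} as a solvability condition for \eqref{eq:udot}.

The other established route to Theorem \ref{thm:main} goes back to Poincar\'e and is presented by Khavinson, Putinar and Shapiro \cite{KPS}. It uses the jump relations for layer potentials, compactness of the Neumann-Poincar\'e operator, Plemelj's symmetrization and the theory of symmetrizable operators. Smoothness of the eigenfunctions then requires further mapping properties of that operator. In this framework Dalla Riva, Lamberti, Luzzini and Musolino \cite{DLLM} prove analyticity and the first order formula for $C^{1,\alpha}$ boundaries.

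Reflection is a familiar tool for transmission problems with sign-changing coefficients. Bonnet-Ben Dhia, Chesnel and Ciarlet \cite{BCC} use reflected test functions to prove the Fredholm property in $H^1$ for $\eps\neq1$. Closest to our argument is the work of Nguyen \cite{Ng}, who uses the same reflection as we do and treats the solution and its mirror image as a coupled system, by the Agmon-Douglis-Nirenberg estimates or by variational methods. Lemma \ref{lem:key} needs only the scalar Dirichlet problem, and it gives compactness and smoothness together. A different elementary comparison, between the Dirichlet-Neumann operator and $\sqrt{-\Deltad}$ at the $L^2$ level, comes from an identity of H\"ormander; see \cite{GKLP}.

\section{Basic observations}

\subsection{The Dirichlet-Neumann operators}\label{subsec:DN}
We first state the textbook facts that we use. Each of them concerns only one side of $\Gamma$. Put $Y^k=H^{k-1/2}(\Gamma)$ for integers $k\geq0$, and for $k\geq1$ let
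$$X^k_-=H^k(\Omega),\qquad X^k_+=\{w\in L^{2n/(n-2)}(\Omega_+):\nabla w\in H^{k-1}(\Omega_+)\}.$$
By Sobolev's inequality, $\|\nabla w\|_{H^{k-1}}$ is an equivalent norm on $X^k_+$. Restriction to $\Gamma$ is bounded $X^k_\pm\to Y^k$, the inclusion $Y^{k+1}\subset Y^k$ is compact, and $\bigcap_kY^k=C^\infty(\Gamma)$ is dense in each $Y^k$. Fix a large open ball $B\supset\overline\Omega$. For every $k\geq1$ the following holds.
\begin{itemize}
\item[(D)] If $g\in Y^k$, and $f\in H^{k-2}(\Omega_\pm)$ is supported in $\overline B$, then the Dirichlet problem $\Delta w=f$, $w|_\Gamma=g$ has a unique solution $w\in X^k_\pm$, and
$$\|w\|_{X^k_\pm}\leq C\big(\|f\|_{H^{k-2}}+\|g\|_{Y^k}\big).$$
\item[(N)] If $\psi\in Y^{k-1}$ then the exterior Neumann problem $\Delta w=0$, $\dn w=\psi$ has a unique solution $w\in X^k_+$, and $\|w\|_{X^k_+}\leq C\|\psi\|_{Y^{k-1}}$.
\end{itemize}
For $k=1$ this is the Lax-Milgram lemma. For $k\geq2$ one adds the usual regularity theorem, proved by difference quotients. See \cite[Chapters 3, 4 and 8]{McL}.

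Let $P_\pm g$ be the solution in (D) with $f=0$, and $Pg=(P_-g,P_+g)$. A harmonic function in $X_+^1$ tends to zero at infinity by the mean value property, so it is $O(|x|^{2-n})$ by the maximum principle. Conversely, a harmonic function with this decay has gradient $O(|x|^{1-n})$, so it lies in $X^1_+$ if it is of class $H^1$ near $\Gamma$. Thus $P$ identifies $C^\infty(\Gamma)$ with $\calH$. By (D) and the boundedness of the restriction map, $\|Pg\|_+$ is equivalent to $\|g\|_{Y^1}$. So $P$ also identifies $Y^1$ with $\calHbar$, and we write $(g,g')_\pm$ for $(Pg,Pg')_\pm$.

The Dirichlet-Neumann operators $\calN_\pm g=\dn P_\pm g$ are bounded $Y^k\to Y^{k-1}$. For $k=1$ the normal derivative is defined by Green's formula
\begin{equation}\label{eq:green}
\langle\calN_\pm g,g'\rangle=\mp(g,g')_\pm ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2(\Gamma)$ pairing. By (N), $\calN_+:Y^k\to Y^{k-1}$ is an isomorphism.

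\subsection{The reflection lemma}
\begin{lemma}\label{lem:key}
For every $k\geq1$ the operator $\calN_-+\calN_+$ is bounded $Y^k\to Y^k$.
\end{lemma}

\begin{proof}
By density it suffices to estimate $(\calN_-+\calN_+)g$ for smooth $g$. Let $u=Pg$. If $b\in C_c^\infty(B)$ vanishes on $\Gamma$, then so does $bu_+$, and $\Delta(bu_+)=2\nabla b\cdot\nabla u_++u_+\Delta b$ contains no second derivatives of $u_+$. Hence (D) gives
\begin{equation}\label{eq:gain}
\|bu_+\|_{X^{k+1}_+}\leq C\|u_+\|_{X^k_+}\leq C\|g\|_{Y^k}.
\end{equation}

On a thin tubular neighborhood $U\subset B$ of $\Gamma$ define the reflection
$$\rho(x+t\bfn(x))=x-t\bfn(x),\qquad x\in\Gamma .$$
Take $\chi\in C_c^\infty(U)$ equal to one near $\Gamma$, and define $v\in C^\infty(\overline\Omega)$ by $v=\chi\cdot(u_+\circ\rho)$. Then $v=g$ and $\dn v=-\dn u_+$ on $\Gamma$. So $w=u_--v$ satisfies
\begin{equation}\label{eq:w}
w|_\Gamma=0,\qquad \dn w=(\calN_-+\calN_+)g,\qquad \Delta w=-\Delta v .
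\end{equation}

By the chain rule, the terms of $\Delta v$ containing second derivatives of $u_+$ are
$$\chi\sum_{i,j}(D\rho\,D\rho^t)_{ij}\,(\partial_i\partial_ju_+)\circ\rho .$$
Since $\Delta u_+=0$, we may replace $D\rho\,D\rho^t$ by $D\rho\,D\rho^t-I$. This matrix vanishes on $\Gamma$, because $D\rho$ is an orthogonal reflection there. Therefore, on $U\cap\Omega_+$,
$$(\Delta v)\circ\rho=\sum_{i,j}b_{ij}\,\partial_i\partial_ju_++Lu_+=\sum_{i,j}\partial_i\partial_j(b_{ij}u_+)+L'u_+ ,$$
where the $b_{ij}\in C_c^\infty(U)$ vanish on $\Gamma$, and $L,L'$ are first order differential operators with coefficients in $C_c^\infty(U)$. Now \eqref{eq:gain} gives $\|\Delta v\|_{H^{k-1}(\Omega)}\leq C\|g\|_{Y^k}$. Applying (D) to \eqref{eq:w}, we obtain
\[
\|(\calN_-+\calN_+)g\|_{Y^k}=\|\dn w\|_{Y^k}\leq C\|w\|_{H^{k+1}(\Omega)}\leq C\|g\|_{Y^k}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:reg}}\label{subsec:proofs}
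Let $A=-\calN_+^{-1}\calN_-$. Equation \eqref{eq:plasmon} reads $(\eps\calN_-+\calN_+)g=0$. So $E_0=\{0\}$, and $E_\eps=\ker(A-\eps^{-1})$ for all other $\eps$, where $\infty^{-1}=0$. By Lemma \ref{lem:key} and (N),
\begin{equation}\label{eq:smoothing}
I-A=\calN_+^{-1}(\calN_-+\calN_+)\quad\text{is bounded } Y^k\to Y^{k+1}\text{ for all }k\geq1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
If $g\in Y^1$ and $Ag=\alpha g$ with $\alpha\neq1$, then $g=(1-\alpha)^{-k}(I-A)^kg$ lies in $Y^{k+1}$ for every $k$. Hence $Pg\in\calH$. A solution of class $H^s$, $s>3/2$, has $u_\pm\in X^1_\pm$, and its normal derivatives agree with the weak ones, so it belongs to $E_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:green} we have $(Ag,g')_+=(g,g')_-$. So $A$ is self-adjoint and nonnegative on $\calHbar=Y^1$, and its kernel consists of the constants. This proves positivity and the description of $E_\infty$. By \eqref{eq:smoothing}, $I-A$ is compact on $Y^1$. The spectral theorem gives an orthonormal basis of eigenvectors of $A$ whose eigenvalues tend to one. This proves the decomposition and the finiteness of $\dim E_\eps$ for $\eps\neq1$. Together with Theorem \ref{thm:reg} it also gives the sequence $\eps_j\to1$.

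This sequence is infinite even though only smooth plasmons are counted. Indeed, if there are only finitely many eigenvalues $\eps\neq1$, then $E_1\cap\calH$ has finite codimension in $\calH$.
\end{proof}

\section{Perturbation of plasmonic eigenvalues}
This section contains the proof of Theorem \ref{thm:pert}. We take $B$ so large that it contains the support of $V$. In Sections \ref{subsec:analytic} and \ref{subsec:first} the field $V$ need not be normal to $\Gamma$; there we put $\Omega(h)=T_h(\Omega)$ and $a=V\cdot\bfn$. Since
\begin{equation}\label{eq:shift}
T_h\circ T_{h_1}^{-1}=\mathrm{id}+(h-h_1)\,V\circ T_{h_1}^{-1},
\end{equation}
what is proved there at $h=0$ applies at any $h_1$ in a fixed small interval, with $\Omega(h_1)$ and $V\circ T_{h_1}^{-1}$ in place of $\Omega$ and $V$.

\subsection{Analyticity}\label{subsec:analytic}
We use Rellich's theorem \cite[Sections II.6 and VII.3]{Kato}: if a norm-analytic family of bounded self-adjoint operators has an isolated eigenvalue of finite multiplicity $m$ at $h=0$, then near $h=0$ it has $m$ analytic families of eigenvalues and eigenvectors, and at $h=0$ these eigenvectors form a basis of the given eigenspace. (The real case follows from the complex one by choosing among real and imaginary parts.)

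Pull-back by $T_h$ turns Laplace's equation into $\Div(M_h\nabla w)=0$, where
$$M_h=\det(DT_h)\,(DT_h^t\,DT_h)^{-1}.$$
This matrix is analytic in $h$ in every $C^k$ norm, and it equals $I$ for $h=0$ and outside $B$. Let $G_\pm f$ be the solution in (D) with $g=0$. The pulled-back harmonic extension operators are
$$P_{\pm,h}=\big(I+G_\pm\Div\,(M_h-I)\nabla\big)^{-1}P_\pm:\ Y^k\to X^k_\pm .$$
By the Neumann series they are analytic near $h=0$. By \eqref{eq:shift} they are then analytic on an interval which does not depend on $k$. Hence so are the operators $\calN_{\pm,h}=\bfn\cdot M_h\nabla P_{\pm,h}:Y^k\to Y^{k-1}$, which for $k=1$ are defined by
$$\langle\calN_{\pm,h}g,g'\rangle=\mp\int_{\Omega_\pm}M_h\nabla P_{\pm,h}g\cdot\nabla P_{\pm,h}g' .$$
They are the pulled-back Dirichlet-Neumann operators of $\Omega(h)$, both multiplied by the Jacobian of $T_h|_\Gamma$. So $A_h=-\calN_{+,h}^{-1}\calN_{-,h}$ is the pull-back of the operator $A$ of $\Omega(h)$. On each $Y^k$ it is analytic in $h$, and $I-A_h$ is compact by \eqref{eq:smoothing}.

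Let $S_h=\calN_+^{-1}\calN_{+,h}$. Both $S_h$ and $S_hA_h$ are self-adjoint on $(Y^1,(\cdot,\cdot)_+)$, since the $\calN_{\pm,h}$ are symmetric. As $S_0=I$, the binomial series defines $S_h^{\pm1/2}$ for small $h$. Apply Rellich's theorem to the self-adjoint family $S_h^{1/2}A_hS_h^{-1/2}$ and the eigenvalue $\eps^{-1}$, and multiply the eigenvectors by $S_h^{-1/2}$. We obtain $\dim E$ solutions of $A_hg(h)=\alpha(h)g(h)$ which are analytic in $Y^1$ and start from a basis of $E$.

It remains to pass from $Y^1$ to $Y^k$. Let $\Pi$ be the orthogonal projection of $Y^1$ onto $E$. By Theorem \ref{thm:reg} it maps $Y^1$ boundedly into every $Y^k$. The operator $F_h=A_h-\alpha(h)+\Pi$ is invertible on $Y^1$ for $h=0$. Choose $h_0$ such that, for $|h|<h_0$, it remains invertible and $\alpha(h)\neq0,1$. On $Y^k$ it is then an injective compact perturbation of $(1-\alpha(h))I$, hence invertible. Therefore
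$$g(h)=F_h^{-1}\Pi g(h)$$
is analytic in every $Y^k$ for $|h|<h_0$. The required branches are given by $\eps(h)=\alpha(h)^{-1}$ and $u_\pm(h)\circ T_h=P_{\pm,h}g(h)$.

\subsection{First order formula and splitting}\label{subsec:first}
Let $\eps(h),u(h)$ be a normalized analytic branch. Its pulled-back boundary values $g(h)$ are analytic in every $Y^k$, so $u_\pm(h)\circ T_h=P_{\pm,h}g(h)$ is analytic in every $X^k_\pm$. Thus $u_\pm$ is smooth in $(x,h)$ up to the moving boundary, and $\udot_\pm$ is harmonic and lies in every $X^k_\pm$. On $\Gamma$ we have
\begin{equation}\label{eq:grads}
\nabla u_-=\tau+p\,\bfn,\qquad \nabla u_+=\tau-\eps p\,\bfn .
\end{equation}

Differentiating $u_-(T_hx,h)=u_+(T_hx,h)$ for $x\in\Gamma$ gives
$$\udot_--\udot_+=V\cdot(\nabla u_+-\nabla u_-)=-(\eps+1)ap,$$
the first equation of \eqref{eq:udot}. For the second, fix $\varphi\in C_c^\infty(\R^n)$ and write \eqref{eq:plasmon} as
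$$\eps(h)\int_{\Omega(h)}\nabla u_-(h)\cdot\nabla\varphi-\int_{\R^n\setminus\Omega(h)}\nabla u_+(h)\cdot\nabla\varphi=0 .$$
The boundary moves with normal velocity $a$, so differentiation gives
$$\epsdot(u,\varphi)_-+\eps(\udot,\varphi)_--(\udot,\varphi)_++\int_\Gamma a\,(\eps\nabla u_-+\nabla u_+)\cdot\nabla\varphi\,dS=0 .$$
The first three terms add up to $\langle\epsdot p+\eps\dn\udot_-+\dn\udot_+,\varphi\rangle$. By \eqref{eq:grads} the last one is $-(\eps+1)\langle\divd(a\tau),\varphi\rangle$. This proves \eqref{eq:udot}.

Let $z\in E$. Green's formula on both sides of $\Gamma$, together with $\dn z_+=-\eps\dn z_-$, gives
$$\langle\eps\dn\udot_-+\dn\udot_+,z\rangle=\eps\langle\udot_--\udot_+,\dn z_-\rangle .$$
Inserting \eqref{eq:udot} we get
\begin{equation}\label{eq:polar}
\epsdot\,(u,z)_-=(\eps+1)\int_\Gamma a\,\big[\eps p\,\dn z_--\tau\cdot\nablad z_-\big]\,dS=q_1(u,z),
\end{equation}
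where $q_1(\cdot,\cdot)$ is the symmetric bilinear form of $q_1$. The case $z=u$ is \eqref{eq:first}. The validity of \eqref{eq:polar} for all $z\in E$ is the assertion about the critical point.

\subsection{Second order formula}
Now let $V=a\bfn$ on $\Gamma$ again. By \eqref{eq:shift}, formula \eqref{eq:first} holds for every small $h$, with $a$ replaced by the normal velocity of $\Gamma(h)$. If $e_1,\dots,e_{n-1}$ is an orthonormal tangent frame of $\Gamma$, then this velocity times the Jacobian of $T_h|_\Gamma$ is the determinant of the vectors $(I-haW)e_i+h(\partial_{e_i}a)\bfn$ and $a\bfn$. This determinant is $a\det(I-haW)$. By \eqref{eq:grads} the bracket in \eqref{eq:first} is $-\nabla u_+\cdot\nabla u_-$. Hence
\begin{equation}\label{eq:J}
\begin{gathered}
\eps'(h)=-(\eps(h)+1)J(h),\\
J(h)=\int_\Gamma a\,\det(I-haW)\,(\nabla u_+\cdot\nabla u_-)(x+ha\bfn,h)\,dS(x).
\end{gathered}
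\end{equation}

We differentiate $J$ at $h=0$. The derivative of the determinant is $-2aH$. The derivative of $\nabla u_\pm(x+ha\bfn,h)$ is $Z_\pm=\nabla\udot_\pm+a(\nabla^2u_\pm)\bfn$. For a harmonic function $f$ we have on $\Gamma$
$$(\nabla^2f)\bfn=\nablad\dn f+W\nablad f+(2H\dn f-\Deltad f)\,\bfn .$$
The tangential part follows by differentiating $\dn f=\bfn\cdot\nabla f$ along $\Gamma$. The normal part follows from $\Delta f=\bfn\cdot(\nabla^2f)\bfn-2H\dn f+\Deltad f$. Eliminating $\udot_+$ by \eqref{eq:udot}, we find
\begin{align*}
Z_-={}&\nablad\udot_-+a\nablad p+aW\tau+\big[\dn\udot_-+2aHp-a\divd\tau\big]\bfn,\\
Z_+={}&\nablad\udot_-+(\eps+1)\nablad(ap)-\eps a\nablad p+aW\tau\\
&+\big[-\eps\dn\udot_--\epsdot p+(\eps+1)\divd(a\tau)-2\eps aHp-a\divd\tau\big]\bfn .
\end{align*}
By \eqref{eq:grads}, the integrand of $\dot J$ is
\begin{align*}
&a\big[Z_-\cdot(\tau-\eps p\bfn)+Z_+\cdot(\tau+p\bfn)-2aH(|\tau|^2-\eps p^2)\big]\\
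&\quad=2a\big[\tau\cdot\nablad\udot_--\eps p\,\dn\udot_-+a\,\tau\cdot W_0\tau-\eps aHp^2\big]-\epsdot ap^2\\
&\qquad+(\eps+1)\divd(a^2p\tau)+(\eps-1)\,a^2\big[p\divd\tau-\tau\cdot\nablad p\big].
\end{align*}
Here $a^2[p\divd\tau-\tau\cdot\nablad p]=\divd(a^2p\tau)-2a\tau\cdot\nablad(ap)$, and divergences integrate to zero. From \eqref{eq:J} we have $\epsddot=-(\eps+1)\dot J-\epsdot J(0)$, so
\begin{align*}
\tfrac12\epsddot={}&(\eps+1)\int_\Gamma a\big[\eps p\,\dn\udot_--\tau\cdot\nablad\udot_-+(\eps-1)\,\tau\cdot\nablad(ap)\big]\,dS\\
&+(\eps+1)\int_\Gamma a^2\big[\eps Hp^2-\tau\cdot W_0\tau\big]\,dS+\frac{\epsdot}{2}\int_\Gamma a\big[(2\eps+1)p^2-|\tau|^2\big]\,dS .
\end{align*}
Differentiating the normalization of $u(h)$ gives
$$0=2\langle u_-,\dn\udot_-\rangle+\int_\Gamma a\,(|\tau|^2+p^2)\,dS .$$
Subtracting $\epsdot/2$ times this identity from the previous one yields \eqref{eq:second}.

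Finally, two decaying harmonic solutions of \eqref{eq:udot} differ by some $z\in E$. Adding $z$ to $\udot$ changes the right side of \eqref{eq:second} by $q_1(u,z)-\epsdot(u,z)_-$, which vanishes by \eqref{eq:polar}. This completes the proof of Theorem \ref{thm:pert}.\qed

\section{Example: the ball}
For the unit ball, a spherical harmonic $g$ of degree $l$ has the extensions $r^lg$ and $r^{2-n-l}g$. Hence $\calN_-g=lg$ and $\calN_+g=-(l+n-2)g$, and the plasmonic eigenvalue is $1+(n-2)/l$. We see that $\calN_-+\calN_+=-(n-2)I$, so Lemma \ref{lem:key} cannot be improved.

As a check on Theorem \ref{thm:pert}, take $n=3$, $l\geq1$ and $a\equiv1$. Then $\eps=(l+1)/l$, $H=-1$, $W_0=0$, $p=lg$ and $\int_\Gamma|\tau|^2\,dS=l(l+1)\langle g,g\rangle$. Formula \eqref{eq:first} gives $\epsdot=0$. The system \eqref{eq:udot} is solved by $\udot_-=0$, $\udot_+=(2l+1)r^{-l-1}g$, and \eqref{eq:second} becomes
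$$\tfrac12\epsddot=(\eps+1)\big[(\eps-1)\,l^2(l+1)-\eps l^2\big]\langle g,g\rangle=0 .$$
This agrees with the fact that all balls have the same plasmonic eigenvalues.

\end{document}
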